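\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ls}{\mathfrak{l}}
\newcommand{\e}{\varepsilon}
\newcommand{\hP}{\hat{\Phi}}
\newcommand{\htP}{\hat{\tilde{\Phi}}}
\newcommand{\hS}{\hat{\Psi}}
\newcommand{\htS}{\hat{\tilde{\Psi}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

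\title{Inverse scattering at fixed energy by Kerr-Newman-de Sitter black holes from the greybody factors of a single angular mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inverse scattering at fixed energy for massless charged Dirac fields outside a Kerr-Newman-de Sitter black hole. Daud\'e and Nicoleau recovered the metric from scattering operators known on two angular modes. We show that, at any nonzero energy, one mode is enough and that neither phases nor eigenfunctions are needed: any infinite subsequence of the transmission probabilities of that mode determines the black hole. At zero energy uniqueness fails, and we list all the exceptions. We also deduce that nine real measurements suffice at nonzero energy. The proof expresses the data through two formal WKB series, one radial and one angular, which can be summed in perpendicular directions. This allows us to separate their Stokes phenomena, and these reveal the parameters.
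\end{abstract}

\section{Introduction}

This paper deals with the following question: how little of the scattering of waves at one energy must be observed in order to identify a rotating black hole? We consider the Kerr-Newman-de Sitter (KN-dS) family, whose exterior region $\R_t\times(r_-,r_+)\times\mathbb{S}^2$ carries the metric
$$
g=\frac{\Delta}{\Sigma}\Big[dt-\frac{a\sin^2\theta}{E}d\varphi\Big]^2-\frac{\Sigma}{\Delta}dr^2-\frac{\Sigma}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big[a\,dt-\frac{r^2+a^2}{E}d\varphi\Big]^2 .
$$
Here $\Sigma=r^2+a^2\cos^2\theta$, $\zeta=a^2\Lambda/3$, $E=1+\zeta$, $\Delta_\theta=1+\zeta\cos^2\theta$ and
$$
\Delta(r)=-\frac{\Lambda}{3}r^4+(1-\zeta)r^2-2Mr+a^2+Q^2 .
$$
Let $\cP\subset\R^4$ be the open set of parameters $p=(M,Q,a,\Lambda)$, with $M,\Lambda>0$, for which $\Delta$ has four simple real roots $r_n<0\le r_c<r_-<r_+$. This is the whole non-extremal range. The last two roots are the event and cosmological horizons.

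Our waves are massless Dirac fields of known charge $q\in\R$. Their scattering theory was constructed by Daud\'e and Nicoleau \cite{DN}. At energy $\lambda\in\R$, and on the angular mode $e^{ik\varphi}$ with $k\in\frac12+\Z$, the scattering matrix is
$$
S_k(\lambda)=\begin{bmatrix}T_k^L(\lambda)&R_k(\lambda)\\ L_k(\lambda)&T_k^R(\lambda)\end{bmatrix},
$$
where the transmission and reflection operators act on $\ls=L^2((0,\pi),d\theta)$. The eigenvalues $T_{kl}(\lambda)$, $l\in\N^*$, of the transmission operators are labelled by the successive positive eigenvalues $\mu_l$ of an angular operator. The transmission probabilities
$$
\gamma_l=|T_{kl}(\lambda)|^2\in(0,1]
$$
are called greybody factors. Throughout the paper $q$, $\lambda$ and $k$ are fixed, and a tilde marks the objects attached to a second black hole $\tilde p\in\cP$.

Let us recall what is known. For $a=0$, the metric is determined by the complex transmission or reflection coefficients at a nonzero energy, known for a set of $l$ with $\sum 1/l=\infty$ \cite{DN11}. Local and massive versions, from reflection data, are in \cite{DGN,Go}, and \cite{DKN} treats another separable geometry. For rotating black holes, the best fixed energy result that we know is \cite[Theorem 1.2]{DN}. It recovers $(M,Q^2,a,\Lambda)$ from both transmission operators, or one reflection operator, given for \emph{two} values of $k$. Its proof finds $a$ and $\Lambda$ from the eigenfunctions of these operators, and then applies the Complex Angular Momentum method to the complex scattering coefficients. For local recovery from quasinormal modes, which are data of a different kind, see \cite{Li}.

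Our main result uses one value of $k$, no eigenfunction, no phase and no M\"untz condition.

\begin{theorem}\label{Main}
Let $\lambda\neq0$, $k\in\frac12+\Z$ and $p,\tilde p\in\cP$. Assume that there is an infinite set $\cL\subset\N^*$ such that $\gamma_l=\tilde\gamma_l$ for $l\in\cL$ or, more generally, such that
\begin{equation}\label{Hyp}
\tilde\gamma_l/\gamma_l=1+O(l^{-N})\quad\text{for every }N,\text{ as }l\to\infty\text{ in }\cL .
\end{equation}
Then
\begin{equation}\label{Concl}
M=\tilde M,\quad a=\tilde a,\quad \Lambda=\tilde\Lambda,\quad Q^2=\tilde Q^2,\quad qQ=q\tilde Q .
\end{equation}
\end{theorem}

These five quantities are all that enters the Dirac equation, so the conclusion cannot be improved. In terms of operators, we obtain

\begin{coro}\label{Operators}
Let $\lambda\ne0$. Assume that, for one value of $k$, one of the four operators $T_k^L(\lambda)$, $T_k^R(\lambda)$, $R_k(\lambda)$, $L_k(\lambda)$ has the same singular values, with multiplicities, for both black holes. Then \eqref{Concl} holds.
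\end{coro}

The restriction $\lambda\neq0$ is necessary, and we can say exactly what happens without it.

\begin{theorem}\label{Zero}
Let $\lambda=0$ and set $A=\int_{r_-}^{r_+}\Delta^{-1/2}dr$. If \eqref{Hyp} holds, then we are in one of the following cases.
\begin{enumerate}
\item[(i)] $qQ\neq0$, and $\tilde p=p$ or $\tilde p=(M,-Q,-a,\Lambda)$.
\item[(ii)] $qQ=0$, $a\ne0$, and $\tilde p=(tM,\epsilon tQ,\epsilon' ta,t^{-2}\Lambda)$ with $t>0$ and $\epsilon,\epsilon'\in\{\pm1\}$.
\item[(iii)] $a=\tilde a=qQ=q\tilde Q=0$ and $A=\tilde A$.
\end{enumerate}
Conversely, in each of these cases $\gamma_l=\tilde\gamma_l$ for all $l$.
\end{theorem}

The degeneracy (iii) was noticed in \cite{DN11}. In case (ii) with $\epsilon=\epsilon'=1$, the dilation by $t$ of the radial variables carries one zero energy Dirac equation onto the other, so that all the matrices $S_k(0)$ coincide. Hence a restriction at $\lambda=0$ is also needed in \cite[Theorem 1.2]{DN}, which the arXiv version states for all real $\lambda$; the step that recovers $a$ there divides by $\lambda$.

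Finally, finitely many real numbers are enough. Set
$$
d(p,\tilde p)=|M-\tilde M|+|a-\tilde a|+|\Lambda-\tilde\Lambda|+|Q^2-\tilde Q^2|+|qQ-q\tilde Q| .
$$

\begin{theorem}\label{Nine}
Let $\lambda\neq0$ and $k\in\frac12+\Z$.
\begin{enumerate}
\item[(i)] There is a dense set of $(\psi_1,\dots,\psi_9)\in\ls^9$ with the following property: if $p,\tilde p\in\cP$ and $\|T_k^L(\lambda)\psi_j\|=\|\tilde T_k^L(\lambda)\psi_j\|$ for $j=1,\dots,9$, then $d(p,\tilde p)=0$.
\item[(ii)] For every compact set $\mathcal K\subset\cP$ and every infinite set $\cL\subset\N^*$, there are $l_1,\dots,l_9\in\cL$ and $C,\delta>0$ such that
$$
d(p,\tilde p)\le C\max_{j}|\gamma_{l_j}-\tilde\gamma_{l_j}|^\delta,\qquad p,\tilde p\in\mathcal K .
$$
\end{enumerate}
\end{theorem}

This last theorem is not constructive. At least four numbers are needed, by invariance of domain; we know neither the optimal number nor whether $\delta=1$ is possible. Also, our method is specific to the KN-dS family, whereas the radial argument of \cite{DN} recovers functions of the radial variable.

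Let us describe the strategy of the proof of Theorem \ref{Main}.

The first step (Section \ref{Sec2}) is to write the radial and the angular equations as two instances of one Dirac system with an elliptic potential. This is a form of the reduction to Heun's equation found in \cite{STU}. Each period of the potential gives rise to a formal WKB series.

The second step (Section \ref{Sec3}) is to expand $\log\gamma_l$ to all orders in $1/l$. We use an expression of $\gamma_l$ through a monodromy trace, in the spirit of \cite{CLMR,NC}; for related asymptotics of such traces see \cite{DCZ}. The expansion is a radial series composed with the inverse of an angular series. Since the $\mu_l$ are unknown, \eqref{Hyp} only says that the two radial series and the two angular series differ by one and the same formal change of variable $\hat h$.

The third step (Section \ref{Sec4}) contains the main idea. The radial series can be summed in a right half-plane and the angular series in a lower half-plane, so $\hat h$ can be summed in both. Each series has a Stokes phenomenon in the half-plane where the other is summable, and $\hat h$ cannot contribute to it. The Stokes factors of the two black holes must therefore agree. We compute them from a trace decomposition that goes back to Jimbo \cite{Ji}. Its relation with lateral Borel sums is familiar from exact WKB analysis \cite{HN,HK}, but we use no result of that theory. The uniqueness argument is modelled on the Watson-Nevanlinna theorem \cite{Sk}.

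The last step (Sections \ref{Sec5} and \ref{Sec6}) is to read the parameters off the Stokes factors. Theorem \ref{Nine} is then deduced in Section \ref{Sec7} by Sontag's dimension count \cite{So} (see also \cite{APSS}) and by the \L ojasiewicz inequality, used as in \cite{Ca}.

\section{The separated Dirac equation}\label{Sec2}

\subsection{The scattering data}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\diag(1,-1)$, and put
$$
\xi=a\lambda,\qquad \nu_l=l+|k|-\tfrac12,\qquad K(r)=\lambda(r^2+a^2)-aEk-qQr .
$$
The letters $C,\e$ denote positive constants that may change from line to line. We use the following facts on the direct problem, taken from \cite[Sections 3.2 and 4.1, Appendix A]{DN}.

\medskip\noindent\textbf{(D1)} The angular operator $\cA$ is selfadjoint on $L^2((0,\pi);\C^2)$ and anticommutes with $\sigma_3$. The equation $\cA Y=\mu Y$ means that $\phi=\Delta_\theta^{1/4}Y$ solves
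\begin{equation}\label{Ang}
\sqrt{\Delta_\theta}\,\frac{d\phi}{d\theta}=\Big(i\mu\sigma_1-\frac{Ek-\xi\sin^2\theta}{\sin\theta\sqrt{\Delta_\theta}}\,\sigma_3\Big)\phi .
\end{equation}
The spectrum consists of simple eigenvalues $\pm\mu_l$ with $0<\mu_1<\mu_2<\cdots$. On $\cP$ one has $\zeta<1/13$, and $\cA$ is a holomorphic family of type (A) in $(\zeta,\xi)$. The $\mu_l$ are analytic in $(\zeta,\xi)$, equal $\nu_l$ at $(0,0)$, and satisfy $\mu_l\ge l/2-C$ locally uniformly.

\medskip\noindent\textbf{(D2)} With $dx/dr=(r^2+a^2)/\Delta$, the radial equation is
\begin{equation}\label{Rad}
\Big(-i\sigma_3\partial_x+\frac{z\sqrt\Delta}{r^2+a^2}\,\sigma_1\Big)\psi=\frac{K(r)}{r^2+a^2}\,\psi .
\end{equation}
For real $z$, its Jost solutions $F_R,F_L$ are fundamental matrices of determinant one whose off-diagonal entries tend to zero at $r_-$ and at $r_+$ respectively. If $F_L=F_R\,\Xi$, the transmission coefficient satisfies $|T(z)|^{-2}=\Xi_{11}\Xi_{22}\ge1$. One has $T_{kl}(\lambda)=T(\mu_l)$.

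\medskip\noindent\textbf{(D3)} Let $(Y_l^1,Y_l^2)$ be the eigenfunction for $\mu_l$. Each family $(Y_l^j)_l$ is an orthogonal basis of $\ls$. The operators $T_k^L$ and $T_k^R$ multiply $Y^1_l$ and $Y^2_l$ respectively by $T_{kl}$. The operators $R_k^*R_k$ and $L_k^*L_k$ are diagonal in one of these bases, with eigenvalues $1-\gamma_l$.

\subsection{The Liouville transformation and elliptic potentials}

Let $\cQ$ be a quartic polynomial with simple roots, and let $r(X)$ be a nonconstant solution of $r'^2=\cQ(r)$ such that $r(0)$ is a root. It is an even elliptic function of order two with simple poles. Let $\Omega$ be its period lattice; the four half-periods $e\in\frac12\Omega/\Omega$ are mapped to the four roots. If $P$ is a polynomial of degree at most two, we call
$$
w=P(r)/r'
$$
an \emph{elliptic potential}. It is odd, $\Omega$-periodic and holomorphic off $\frac12\Omega$. At $e$ it has at most a simple pole, with residue $\rho_e=2P(r(e))/\cQ'(r(e))$. The four residues add up to zero, and they all vanish only if $P=0$. We shall study the system
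\begin{equation}\label{Sys}
\phi'=(w\sigma_3+z\sigma_1)\phi,\qquad z\in\C .
\end{equation}

\noindent\textbf{The radial potential.} Set $X=\int_{r_-}^r\Delta^{-1/2}dr$ and $\phi=(\psi_1,-i\psi_2)$. Then \eqref{Rad} becomes \eqref{Sys} with $\cQ=\Delta$ and $P=iK$. The lattice is
$$
\Omega=2A\Z+2iB\Z,\qquad A=\int_{r_-}^{r_+}\frac{dr}{\sqrt\Delta},\quad B=\int_{r_c}^{r_-}\frac{dr}{\sqrt{-\Delta}} .
$$
The half-periods $0,A,iB,A+iB$ correspond to $r_-,r_+,r_c,r_n$. The residues are $i\varrho_j$, where $\varrho_j=2K(r_j)/\Delta'(r_j)$ is real. We encode them in the three numbers
$$
m_1=\varrho_-+\varrho_+,\qquad m_2=\varrho_-+\varrho_c,\qquad m_3=\varrho_-+\varrho_n .
$$
The Weierstrass invariants of $\Omega$ are those of the quartic $\Delta$ \cite[\S20.6]{WW}:
\begin{equation}\label{Inv}
g_2=\frac{(1-\zeta)^2}{12}-\zeta-\frac{\Lambda Q^2}{3},\qquad
g_3=\frac{\Lambda M^2}{12}-\frac{1-\zeta}{6}\Big(\zeta+\frac{\Lambda Q^2}{3}\Big)-\frac{(1-\zeta)^3}{216}.
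\end{equation}

\noindent\textbf{The angular potential.} Let $a\neq0$. Set $X=i\int_0^\theta\Delta_\theta^{-1/2}d\theta$ and let $u=\cos\theta$ play the role of $r$. Then \eqref{Ang} becomes \eqref{Sys} with $z=\mu$ and
$$
\cQ(u)=-(1-u^2)(1+\zeta u^2),\qquad P(u)=\xi(1-u^2)-Ek .
$$
Here $u=\operatorname{cn}(-i\sqrt E X)$, with squared modulus $\zeta/E$. If $\mathbf K,\mathbf K'$ are the associated complete elliptic integrals, the lattice is
$$
\Omega_0=2iA_0\Z+(2B_0+iA_0)\Z,\qquad A_0=2\mathbf K/\sqrt E,\quad B_0=\mathbf K'/\sqrt E .
$$
The ratio $B_0/A_0$ is a strictly decreasing function of $\zeta$. At the half-periods $0$, $iA_0$ and $\pm B_0+iA_0/2$, the function $u$ equals $1$, $-1$ and $\pm i/\sqrt\zeta$, and the residues are
\begin{equation}\label{AngRes}
-k,\qquad k,\qquad \mp is,\qquad\text{where } s=(\zeta k-\xi)/\sqrt\zeta .
\end{equation}
When $a=0$ we have $\mu_l=\nu_l$. In that case we \emph{define} the angular potential to be $w=0$, with $A_0=\pi$ and $\Omega_0=2\pi i\Z+\Z$.

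\section{Large $z$ asymptotics of the scattering data}\label{Sec3}

\subsection{Formal periods and their sums}

In the variables $\phi_\pm=\phi_1\pm\phi_2$, the system \eqref{Sys} reads $\phi_\pm'=\pm z\phi_\pm+w\phi_\mp$. The ratio $\chi=\phi_-/\phi_+$ solves
\begin{equation}\label{Ric}
\chi'+2z\chi=w(1-\chi^2).
\end{equation}
This equation has a unique formal solution $\hat\chi=\sum_{n\ge1}\chi_nz^{-n}$. By induction, $\chi_n$ is elliptic and has the parity of $n$. For odd $n$, the function $w\chi_n$ is even about every half-period, so it has no residue. For even $n$ it is the derivative of an elliptic function, because \eqref{Ric} gives
$$
w(\hat\chi+\hat\chi^\dagger)=-\partial_X\log(1-\hat\chi\hat\chi^\dagger),\qquad \hat\chi^\dagger(X,z)=\hat\chi(X,-z).
$$
Hence, for $\omega\in\Omega$, the \emph{formal period}
$$
\hP_\omega(z)=\omega z+\int_{X_0}^{X_0+\omega}w\hat\chi\,dX
$$
depends neither on $X_0$ nor on the path. It is odd in $z$ and additive in $\omega$.

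We need asymptotics of Gevrey type, in the following form. We write $H_\omega=\{\Re(\omega z)>C\}$, where $C$ is large and may be increased finitely many times.

\begin{definition}
Let $\hat f=cz+\sum_{n\ge1}f_nz^{-n}$ be a formal series and $S\subset\C$ an unbounded set. We write $f\simeq\hat f$ on $S$ if there are $C,\e>0$ and, for each large $R$, a function $f_R$ holomorphic in $|z|>R$, such that
\begin{itemize}
\item $|f_R(z)-cz|\le C$ for $|z|>R$;
\item the Laurent series of $f_R$ agrees with $\hat f$ up to order $z^{-\e R}$;
\item $|f-f_R|\le Ce^{-\e R}$ on $S\cap\{|z|>R\}$.
\end{itemize}
If $f$ is holomorphic and $f\simeq\hat f$ on $H_\omega$, we call $f$ a sum of $\hat f$ and say that $\hat f$ is summable in $H_\omega$.
\end{definition}

The next two lemmas are proved in Appendix \ref{App}.

\begin{lemma}\label{Calc}
(i) If $f\simeq\hat f$ on $S$, then $\hat f$ is the asymptotic expansion of $f$ on $S$. If moreover $\hat f=0$, then $f=O(e^{-\e|z|})$ on $S$.

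(ii) The relation $\simeq$ is preserved by linear combinations. If $h\simeq\hat h$ on $S$ with nonzero linear term, and $f\simeq\hat f$ on $h(S)$, then $f\circ h\simeq\hat f\circ\hat h$ on $S$.

(iii) If $\hat f,\hat g$ are summable in $H_\omega$ and their linear terms have a positive ratio, then $\hat g^{-1}\circ\hat f$ is summable in $H_\omega$.
\end{lemma}

For a primitive period $\omega$, let $D_\omega(z)$ be the trace of the transfer matrix of \eqref{Sys} from $X_0$ to $X_0+\omega$, along a straight line that avoids $\frac12\Omega$.

\begin{lemma}\label{Floquet}
(i) $D_\omega$ is entire and even, and $|D_\omega(z)|\le Ce^{|\Re\omega z|}$.

(ii) $\hP_\omega$ has a sum $\Phi_\omega$ in $H_\omega$, and $D_\omega=2\cosh\Phi_\omega$ there.

(iii) Let $\hP_\omega^{[N]}$ be the truncation of $\hP_\omega$ at order $z^{-N}$. Then $D_\omega=2\cosh\hP^{[N]}_\omega+O(|z|^{-N})$ on the line $\Re\omega z=0$.

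The constants depend only on $|\omega|$, on $N$, and on a bound for $w$ in a fixed strip around the line.
\end{lemma}

\subsection{The monodromy matrices}\label{Mono}

As a function of $r$, the vector $f=(\phi_1,r'\phi_2)$ solves
\begin{equation}\label{Fuchs}
\frac{df}{dr}=\frac1{\cQ}\begin{pmatrix}P&z\\ z\cQ&\frac12\cQ'-P\end{pmatrix}f .
\end{equation}
There is no monodromy around $r=\infty$, since the poles of $r(X)$ are simple and are regular points of \eqref{Sys}. At the root $r(e)$ the exponents are $\rho_e/2$ and $(1-\rho_e)/2$. So the local monodromy has eigenvalues $e^{i\pi\rho_e}$ and $-e^{-i\pi\rho_e}$; its determinant is $-1$ and its trace is $2i\sin\pi\rho_e$.

Let $(\omega_1,\eta)$ be a basis of $\Omega$. Number the half-periods $0$, $\eta/2$, $(\eta+\omega_1)/2$, $\omega_1/2$ from $1$ to $4$. The function $r$ is injective on the closed parallelogram with these vertices. Take a base point in its image. The loops around the four vertices give matrices $\sM_1,\dots,\sM_4$, entire in $z$, with
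$$
\sM_1\sM_2\sM_3\sM_4=I
$$
(we transpose them all if the orientation requires it). A line parallel to a side is mapped by $r$ to a simple closed curve surrounding the image of that side. The gauge $\diag(1,r')$ is $\Omega$-periodic and the product of two $\sM_j$ has determinant one. Therefore
\begin{equation}\label{Traces}
D_\eta=\tr\sM_1\sM_2,\qquad D_{\omega_1}=\tr\sM_2\sM_3 ,
\end{equation}
whichever lines are used.

\subsection{Asymptotics of the greybody factors}

From now on, $\hP_\omega$ is used for the radial potential (or for a general one), and $\hS_\omega$ denotes the formal periods of the angular potential. We abbreviate $\hP=\hP_{2A}$ and $\hS=\hS_{2iA_0}$.

\begin{lemma}\label{Trans}
For real $z$,
\begin{equation}\label{Grey}
|T(z)|^2=\frac{4\cosh(\pi\varrho_-)\cosh(\pi\varrho_+)}{D_{2A}(z)+2\cosh\pi(\varrho_+-\varrho_-)} .
\end{equation}
\end{lemma}

\begin{proof}
At $r_\pm$ the exponents of \eqref{Fuchs} do not differ by an integer. The first Frobenius solution has $\phi_2\to0$ and the second has $\phi_1\to0$, so they are multiples of the columns of the Jost solution at that horizon. In the basis $F_R$, the local monodromies at $r_-$ and $r_+$ are thus
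$$
\diag(e^{-\pi\varrho_-},-e^{\pi\varrho_-})\qquad\text{and}\qquad \Xi\,\diag(e^{-\pi\varrho_+},-e^{\pi\varrho_+})\,\Xi^{-1}.
$$
Since $\det\Xi=1$, the trace of their product is
$$
4\cosh(\pi\varrho_-)\cosh(\pi\varrho_+)\,\Xi_{11}\Xi_{22}-2\cosh\pi(\varrho_+-\varrho_-).
$$
This trace is $D_{2A}(z)$ by \eqref{Traces}, and (D2) concludes the proof.
\end{proof}

\begin{lemma}\label{Eigen}
As $l\to\infty$, $\mu_l$ has the asymptotic expansion $\hS^{-1}(2\pi i\nu_l)$.
\end{lemma}

\begin{proof}
For $a=0$ we have $\hS=2\pi iz$ and $\mu_l=\nu_l$. Let $a\ne0$. Since $2k$ is odd, the local monodromy has the double eigenvalue $e^{-i\pi k}$ at $u=1$, and the double eigenvalue $e^{i\pi k}$ at $u=-1$. The exponents of \eqref{Ang} at each end are $\pm k$. So the solutions that are square integrable near one end form the line of those which are $O(\sin^{|k|}\theta)$ there, and this line is invariant under the local monodromy. An eigenfunction belongs to both lines. The product of the two monodromies therefore has the eigenvalue $1$, and
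$$
D_{2iA_0}(\mu_l)=2 .
$$
By Lemma \ref{Floquet}(iii), for every $N$,
$$
\hS^{[N]}(\mu_l)=2\pi i\,n_l+O(l^{-N/2}),
$$
where $n_l$ is the integer nearest to $A_0\mu_l/\pi$.

It remains to identify $n_l$. Replace $(\zeta,\xi)$ by $(t\zeta,t\xi)$, with $0<t\le1$. The potential stays bounded in a fixed thin strip parallel and close to the imaginary axis. Hence $|A_0\mu_l/\pi-n_l|\le Cl^{-1/2}$ uniformly in $t$. But $A_0\mu_l/\pi$ is continuous on $0\le t\le1$ and equals the integer $\nu_l$ at $t=0$. Thus $n_l=\nu_l$ for large $l$.
\end{proof}

Combining Lemmas \ref{Floquet}(ii), \ref{Trans} and \ref{Eigen}, we obtain the complete expansion
\begin{equation}\label{Exp}
-\log\gamma_l\ \sim\ \hP\circ\hS^{-1}(2\pi i\nu_l)-\log\big(4\cosh(\pi\varrho_-)\cosh(\pi\varrho_+)\big).
\end{equation}
The first term is an odd formal series in $\nu_l$. Under \eqref{Hyp}, the expansions for $p$ and $\tilde p$ coincide, and so do their odd parts. Setting $\hat h=\htS{}^{-1}\circ\hS$, we have proved

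\begin{prop}\label{Formal}
If \eqref{Hyp} holds, there is a formal series $\hat h=cz+O(1/z)$ such that
\begin{equation}\label{Conj}
\hP_{2A}=\htP_{2\tilde A}\circ\hat h,\qquad \hS_{2iA_0}=\htS_{2i\tilde A_0}\circ\hat h,\qquad c=\frac{A}{\tilde A}=\frac{A_0}{\tilde A_0}.
\end{equation}
\end{prop}

By Lemmas \ref{Calc}(iii) and \ref{Floquet}(ii), the first identity shows that $\hat h$ is summable in $H_1$, and the second that it is summable in $H_i$.

\section{A uniqueness result for the formal periods}\label{Sec4}

In this section $w$ is any elliptic potential. Let $\eta$ be a primitive period. Let $\rho_1,\rho_2$ be the residues at $0,\eta/2$, and $\rho_3,\rho_4$ the other two. We define the \emph{Stokes factor}
\begin{equation}\label{J}
J_\eta(\Theta)=\frac{\big(\cosh\Theta-\cos\pi(\rho_1+\rho_2)\big)^2\big(\cosh\Theta+\cos\pi(\rho_1-\rho_2)\big)\big(\cosh\Theta+\cos\pi(\rho_3-\rho_4)\big)}{\sinh^4\Theta}.
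\end{equation}
It is a rational function of $e^{-\Theta}$ that tends to $1$ as $\Re\Theta\to+\infty$. If $w=0$, then $J_\eta\equiv1$.

\begin{lemma}\label{Lateral}
Let $(\omega_1,\eta)$ be a basis of $\Omega$. There are holomorphic functions $U_+,U_-$ on $H_\eta$ such that
\begin{enumerate}
\item[(i)] $U_+U_-=J_\eta(\Phi_\eta)$;
\item[(ii)] $U_\pm=\exp(\Phi_{\pm\omega_1})+O(1)$ on $H_\eta\cap H_{\pm\omega_1}$;
\item[(iii)] $\log|U_\pm|=\pm\Re(\omega_1z)+O(1)$ on $H_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Section \ref{Mono}, and put $\tau_j=\tr\sM_j=2i\sin\pi\rho_j$. On $H_\eta$, the number $\kappa=e^{\Phi_\eta}$ is large. Choose a basis in which $\sM_1\sM_2=\diag(\kappa,\kappa^{-1})$, and write $\sM_2=(\alpha_{ij})$, $\sM_3=(\beta_{ij})$. Taking the traces of $\sM_1=(\sM_1\sM_2)\sM_2^{-1}$ and $\sM_4=\sM_3^{-1}(\sM_1\sM_2)^{-1}$, and using $\det\sM_j=-1$, we find
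$$
\alpha_{11}=\frac{\tau_1+\kappa\tau_2}{\kappa-\kappa^{-1}},\quad
\alpha_{22}=-\frac{\tau_1+\kappa^{-1}\tau_2}{\kappa-\kappa^{-1}},\quad
\beta_{11}=-\frac{\tau_4+\kappa^{-1}\tau_3}{\kappa-\kappa^{-1}},\quad
\beta_{22}=\frac{\tau_4+\kappa\tau_3}{\kappa-\kappa^{-1}} .
$$
It follows that
$$
\alpha_{12}\alpha_{21}=\alpha_{11}\alpha_{22}+1=\frac{\big(\cosh\Phi_\eta-\cos\pi(\rho_1+\rho_2)\big)\big(\cosh\Phi_\eta+\cos\pi(\rho_1-\rho_2)\big)}{\sinh^2\Phi_\eta},
$$
and $\beta_{12}\beta_{21}$ is given by the same formula with $\rho_3,\rho_4$.

The two products $\alpha_{12}\beta_{21}$ and $\alpha_{21}\beta_{12}$ do not depend on the normalization of the eigenvectors, so they are holomorphic on $H_\eta$. We call them $U_+$ and $U_-$, in an order to be chosen. Since $\sum\rho_j=0$, (i) holds, and in particular $\frac12\le|U_+U_-|\le2$. By \eqref{Traces},
$$
U_++U_-=D_{\omega_1}-\alpha_{11}\beta_{11}-\alpha_{22}\beta_{22}=D_{\omega_1}+O(1).
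$$
By Lemma \ref{Floquet}(i), $\log|U_\pm|$ is therefore bounded wherever $\Re(\omega_1z)$ is bounded.

On the connected set $H_\eta\cap H_{\omega_1}$ the trace $D_{\omega_1}$ is large. So one of the two functions, always the same, equals $\exp(\Phi_{\omega_1})+O(1)$ there. We name it $U_+$. Likewise, one of them equals $\exp(\Phi_{-\omega_1})+O(1)$ on $H_\eta\cap H_{-\omega_1}$. If it were $U_+$ again, the harmonic function $\log|U_+|$ would equal $|\Re(\omega_1z)|+O(1)$ on $H_\eta$. This contradicts the mean value property on large discs centred on the line $\Re(\omega_1z)=0$. Hence it is $U_-$, which proves (ii) and (iii).
\end{proof}

We can now prove the key result.

\begin{prop}\label{Rigid}
Let $w,\tilde w$ be elliptic potentials. Let $\eta\in\Omega$ and $\tilde\eta\in\tilde\Omega$ be primitive periods with $\tilde\eta/\eta>0$. Assume that
$$
\hP_\omega=\htP_{\tilde\omega}\circ\hat h,
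$$
where $\omega\in\Omega\setminus\R\eta$, $\tilde\omega\in\tilde\Omega$, and $\hat h=cz+O(1/z)$, $c>0$, is summable in $H_\eta$. Let $n$ be the index of $\omega\Z+\eta\Z$ in $\Omega$, and define $\tilde n$ likewise. Then
\begin{equation}\label{JJ}
J_\eta(\eta z)^n=\tilde J_{\tilde\eta}(c\tilde\eta z)^{\tilde n}\qquad\text{identically in }z .
\end{equation}
If moreover $J_\eta\not\equiv1$, then
\begin{equation}\label{Dual}
\frac1\eta\,\hP_\eta=\frac1{c\tilde\eta}\,\htP_{\tilde\eta}\circ\hat h .
\end{equation}
\end{prop}

\begin{proof}
Note that $\omega=c\tilde\omega$. Choose a basis $(\omega_1,\eta)$ of $\Omega$ such that $\omega=n\omega_1+n'\eta$, and set
$$
G_\pm=U_\pm^{\,n}\exp(\pm n'\Phi_\eta).
$$
Define $\tilde G_\pm$ in the same way. Let $h$ be a sum of $\hat h$ in $H_\eta$; it maps $H_\eta$ into $H_{\tilde\eta}$. By Lemma \ref{Lateral}(iii), both $\log|G_\pm|$ and $\log|\tilde G_\pm\circ h|$ equal $\pm\Re(\omega z)+O(1)$. Hence
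$$
f_\pm=\frac{G_\pm}{\tilde G_\pm\circ h}-1
$$
is bounded and holomorphic on a closed half-plane $\Re(\eta z)\ge C'$.

Let $\ell_\pm$ be a half of its boundary line on which $\pm\Re(\omega z)\to+\infty$. Along $\ell_\pm$, both $\pm\Re(\omega_1z)$ and $\pm\Re(\tilde\omega_1h(z))$ grow linearly in $|z|$. By Lemma \ref{Lateral}(ii), we have there
$$
1+f_\pm=e^{b_\pm}\big(1+O(e^{-\e|z|})\big),\qquad
b_\pm=n\Phi_{\pm\omega_1}\pm n'\Phi_\eta-\big(\tilde n\tilde\Phi_{\pm\tilde\omega_1}\pm\tilde n'\tilde\Phi_{\tilde\eta}\big)\circ h .
$$
By additivity of the formal periods and Lemma \ref{Calc}(ii),
$$
b_\pm\simeq\pm(\hP_\omega-\htP_{\tilde\omega}\circ\hat h)=0\quad\text{on }\ell_\pm .
$$
So $f_\pm=O(e^{-\e|z|})$ on $\ell_\pm$, by Lemma \ref{Calc}(i). Now, if $f\not\equiv0$ is bounded and holomorphic on a closed half-plane, the integral of $\log|f(z)|/(1+|z|^2)$ over the boundary is finite \cite[Chapter III]{Ko}. We conclude that $f_\pm\equiv0$.

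Multiplying the identities $G_\pm=\tilde G_\pm\circ h$ and using Lemma \ref{Lateral}(i), we get
\begin{equation}\label{JJ2}
\mathcal J(z_1(z))=\tilde{\mathcal J}(z_2(z)),\qquad z_1=\frac{\Phi_\eta}{\eta},\quad z_2=\frac{\tilde\Phi_{\tilde\eta}\circ h}{c\tilde\eta},
\end{equation}
where $\mathcal J$ and $\tilde{\mathcal J}$ are the two sides of \eqref{JJ}. Both $z_1$ and $z_2$ are $z+O(1/z)$. Hence $\mathcal J-\tilde{\mathcal J}$ tends to zero at infinity along the line $\Re(\eta z)=C'$. On this line it is a difference of two continuous periodic functions, so it is almost periodic and must vanish. This proves \eqref{JJ}.

If $J_\eta\not\equiv1$, then $\mathcal J=1+be^{-j\eta z}(1+O(e^{-\eta z}))$ for some $b\ne0$ and $j\ge1$. Thus $\mathcal J$ is injective on all discs of a fixed small radius centred in $H_\eta$. By \eqref{JJ2}, $z_1=z_2$ for large $z\in H_\eta$. Taking asymptotic expansions gives \eqref{Dual}.
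\end{proof}

\section{Recovery of the angular equation}\label{Sec5}

\begin{prop}\label{Angular}
Let $\lambda\in\R$. If \eqref{Hyp} holds, then $\zeta=\tilde\zeta$, $\xi=\tilde\xi$, $c=1$ and $A=\tilde A$.
\end{prop}

\begin{proof}
If $a=\tilde a=0$, this is clear from \eqref{Conj}. By symmetry, we may assume $a\neq0$. The period $4B_0$ is primitive in $\Omega_0$, and $2B_0\equiv iA_0$ modulo $\Omega_0$. By \eqref{AngRes} and \eqref{J},
$$
J_{4B_0}(\Theta)=\frac{(\cosh\Theta-1)(\cosh\Theta+\cosh2\pi s)}{(\cosh\Theta+1)^2}.
$$
Whatever the value of $s$, the set of poles of this function is $i\pi+2\pi i\Z$.

Since $\hat h$ is summable in $H_1$, we can apply Proposition \ref{Rigid} to the angular potentials, with $\omega=2iA_0$, $\eta=4B_0$, and $\tilde\eta$ the positive primitive period of $\tilde\Omega_0$. If $\tilde a=0$, the right side of \eqref{JJ} is $1$, which is impossible. So $\tilde a\ne0$, and comparing poles gives $B_0=c\tilde B_0$. As $A_0=c\tilde A_0$, the ratios $B_0/A_0$ agree. Therefore $\zeta=\tilde\zeta$, the two lattices coincide, $c=1$ and $A=\tilde A$.

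By \eqref{Dual}, $\hS_{4B_0}=\htS_{4B_0}\circ\hat h$. Adding this to \eqref{Conj}, we get $\hS_{\eta'}=\htS_{\eta'}\circ\hat h$ for $\eta'=2B_0+iA_0$. Hence $\hat h$ is summable in $H_{\eta'}$ too. Proposition \ref{Rigid}, applied with $\omega=2iA_0$ and the period $\eta'$, yields $J_{\eta'}=\tilde J_{\eta'}$. But
$$
J_{\eta'}(\Theta)=\Big(\frac{\cosh\Theta+i\sin(\pi k)\sinh(\pi s)}{\sinh\Theta}\Big)^4
$$
and $\sin\pi k=\pm1$. Thus $s=\tilde s$, that is $\xi=\tilde\xi$.
\end{proof}

\section{The radial equation and the inverse scattering problem}\label{Sec6}

\subsection{Recovery of the lattice and of the residues}

We have $\varrho_--\varrho_c=m_1+m_3$ and $\varrho_+-\varrho_n=m_1-m_3$. So, for the radial potential,
\begin{equation}\label{Jrad}
J_{2iB}(\Theta)=\frac{(\cosh\Theta-\cosh\pi m_2)^2}{(\cosh\Theta-1)^2}\ \prod_{\pm}\frac{\cosh\Theta+\cosh\pi(m_1\pm m_3)}{\cosh\Theta+1},
\end{equation}
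and $J_{2A}$ is obtained by exchanging $m_1$ and $m_2$. Modulo $2\pi i$, the zeros of \eqref{Jrad} are $\pm\pi m_2$, both double, and $i\pi\pm\pi(m_1\pm m_3)$; those with zero real part must be omitted, since they cancel against the denominator. This has three consequences.
\begin{enumerate}
\item[(a)] $J_{2iB}\equiv1$ if and only if $K\equiv0$.
\item[(b)] $J_{2iB}$ determines $|m_2|$ and the unordered pair $|m_1\pm m_3|$. It has a real zero if and only if $m_2\neq0$.
\item[(c)] If $K\not\equiv0$, the group of imaginary periods of $J_{2iB}$ is $2\pi i\Z$, unless $|m_2|=|m_1+m_3|=|m_1-m_3|$, in which case it is $\pi i\Z$.
\end{enumerate}

\begin{prop}\label{Radial}
Let $\lambda\in\R$ and assume \eqref{Hyp}. Then either $K\equiv\tilde K\equiv0$, or $K\not\equiv0$, $B=\tilde B$ and $m_j^2=\tilde m_j^2$ for $j=1,2,3$.
\end{prop}

\begin{proof}
We know that $c=1$, that $A=\tilde A$, and that $\hat h$ is summable in $H_i$. Proposition \ref{Rigid}, with $\omega=2A$ and $\eta=2iB$, gives
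\begin{equation}\label{JB}
J_{2iB}(\Theta)=\tilde J_{2i\tilde B}(\Theta\tilde B/B).
\end{equation}
By (a), $K\equiv0$ if and only if $\tilde K\equiv0$. Assume that $K\not\equiv0$. Then \eqref{Dual} reads
\begin{equation}\label{DualB}
B^{-1}\hP_{2iB}=\tilde B^{-1}\htP_{2i\tilde B}\circ\hat h .
\end{equation}
By (c), $\tilde B/B\in\{\frac12,1,2\}$.

If $B=\tilde B$, we apply Proposition \ref{Rigid} again, with $\omega=2iB$ and $\eta=2A$. This is allowed by \eqref{DualB} and because $\hat h$ is summable in $H_1$. We obtain $J_{2A}=\tilde J_{2A}$. Together with \eqref{JB} and (b), this gives $m_j^2=\tilde m_j^2$ for all $j$.

By symmetry, it remains to exclude $\tilde B=2B$. In that case $J_{2iB}$ has the period $i\pi$. So $|m_1\pm m_3|=|m_2|\neq0$ and
$$
J_{2iB}(\Theta)=\Big(\frac{\cosh2\Theta-\cosh2\pi m_2}{\cosh2\Theta-1}\Big)^2 .
$$
By \eqref{JB} and (b), $|\tilde m_2|=2|m_2|$ and $\tilde m_1=\tilde m_3=0$. Proposition \ref{Rigid}, with $\omega=\tilde\omega=4iB$ and $\eta=2A$, gives $J_{2A}^2=\tilde J_{2A}$. The right side has no real zero, so $m_1=0$ and $m_3=\pm m_2$. In the order $(-,+,c,n)$, we thus have
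$$
\varrho=(m_2,-m_2,0,0)\ \text{ or }\ (0,0,m_2,-m_2),\qquad \tilde\varrho=\pm(m_2,-m_2,m_2,-m_2).
$$

In particular, $K$ vanishes at $r_c,r_n$ or at $r_-,r_+$. Hence $\lambda\ne0$ and $qQ/\lambda=\pm(r_-+r_+)\neq0$. As $Q\ne0$, no root of $\Delta$ is zero. So $K(0)\ne0$, and therefore $a\neq0$. Proposition \ref{Angular} now gives $a=\tilde a$ and $\Lambda=\tilde\Lambda$.

Put $W=K(r)/r'$. Odd elliptic functions with the same principal parts are equal. Hence $\tilde W=\pm W$ or $\tilde W=\pm W(\cdot+iB)$, and $\tilde W(X+A)=-\tilde W(X)$. It follows that $\tilde W^2$ and $\tilde W'^2$ are even elliptic functions for the lattice $A\Z+2iB\Z$, with poles only at the lattice points. The first has double poles, so it is affine in the $\wp$-function, and the second is a polynomial in it. Thus there is one polynomial $F$ such that
$$
W'^2=F(W^2),\qquad \tilde W'^2=F(\tilde W^2).
$$
On the other hand, $W^2=K^2/\Delta$ and $W'=K'-K\Delta'/(2\Delta)$, where $\Delta'/(2\Delta)=2/r+O(r^{-3})$. At a pole of $r$ we therefore have $W^2=-3\lambda^2/\Lambda$ and $W'=qQ$. We deduce
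$$
q^2Q^2=F(-3\lambda^2/\Lambda)=q^2\tilde Q^2 .
$$
Since $q\ne0$, \eqref{Inv} gives $g_2=\tilde g_2$. This is impossible, because
$$
g_2=\frac{\pi^4}{12A^4}\Big(1+240\sum_{n\ge1}\frac{n^3}{e^{2\pi nB/A}-1}\Big)
$$
is strictly decreasing in $B$.
\end{proof}

\subsection{Recovery of the parameters}

We regard each $m_j$ as a linear form in the polynomial $K=K_2r^2+K_1r+K_0$, with $\Delta$ fixed. Set $b=3(1-\zeta)/\Lambda$ and
$$
\Pi_K(y)=-K_2\,y(y-b)+2K_0\,y+6MK_1/\Lambda .
$$
Let $y_1,y_2,y_3$ be the numbers $(r_-+r_+)^2$, $(r_-+r_c)^2$, $(r_-+r_n)^2$.

\begin{lemma}\label{Alg}
The $y_j$ are distinct and their sum is $2b$. There are constants $c_j\neq0$, independent of $K$, such that $m_j=c_j\Pi_K(y_j)$.
\end{lemma}

\begin{proof}
The roots of $\Delta$ add up to zero and their squares add up to $2b$. Hence $y_1+y_2+y_3=2b$ and $y_1-y_2=(r_+-r_c)(r_--r_n)\ne0$; the other differences are similar.

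Write $\Delta=-\frac\Lambda3\Delta_1\Delta_2$, with $\Delta_1=r^2-\sigma r+p_1$ and $\Delta_2=r^2+\sigma r+p_2$, where the roots of $\Delta_1$ are the two that occur in $m_j$. Then
$$
\sigma^2=y_j,\qquad p_1+p_2=y_j-b,\qquad \sigma(p_1-p_2)=6M/\Lambda .
$$
These relations show that the nonzero form $K\mapsto\Pi_K(y_j)$ vanishes on $\Delta_1$ and $\Delta_2$. The form $m_j$ is twice the sum of the residues of $K/\Delta$ at the roots of $\Delta_1$. It is nonzero, and it also vanishes on $\Delta_1$ and $\Delta_2$. So the two forms are proportional.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Zero}]
Assume \eqref{Hyp}. If $K\equiv\tilde K\equiv0$, then $\lambda=0$, and we are in case (iii) of Theorem \ref{Zero} by Proposition \ref{Angular}.

Otherwise, Propositions \ref{Angular} and \ref{Radial} show that $\zeta$ and the lattice $\Omega$ are the same for both black holes. By \eqref{Inv}, so are $\Lambda a^2$, $\Lambda Q^2$ and $\Lambda M^2$. Hence
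\begin{equation}\label{Scale}
\tilde p=(tM,\epsilon tQ,\epsilon' ta,t^{-2}\Lambda),\qquad t>0,\quad\epsilon,\epsilon'\in\{\pm1\}.
\end{equation}
Then $\tilde r(X)=t\,r(X)$, and the second radial potential is $iK^*(r)/r'$, where
$$
K^*(r)=t\lambda(r^2+a^2)-\epsilon'aEk-\epsilon tqQr .
$$
By Lemma \ref{Alg}, the equalities $m_j^2=\tilde m_j^2$ mean that
\begin{equation}\label{Prod}
\Pi_{K-K^*}(y_j)\,\Pi_{K+K^*}(y_j)=0,\qquad j=1,2,3 .
\end{equation}

\emph{Nonzero energy.} We first show that $t=1$ and $\tilde a=a$. If $a\neq0$, this follows from $\xi=\tilde\xi$. If $a=0$ and $\epsilon qQ=qQ$, then $K^*=tK$, and $t=1$ because the $m_j$ are not all zero. If $a=0$, $\epsilon=-1$ and $qQ\neq0$, then
$$
\Pi_{K\pm K^*}(y)=-\lambda(1\pm t)\,y(y-b)-6(1\mp t)MqQ/\Lambda .
$$
Suppose that $t\neq1$. Each of these two quadratics has roots with sum $b$, and neither vanishes at $b$. By \eqref{Prod}, one of them vanishes at two of the $y_j$. The third $y_j$ is then equal to $b$, which contradicts \eqref{Prod}. So $t=1$ in all cases.

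If now $q\tilde Q\neq qQ$, then $\Pi_{K-K^*}$ is a nonzero constant. The polynomial $\Pi_{K+K^*}$, which has degree two, must then have three roots. This contradiction proves Theorem \ref{Main}.

\emph{Zero energy.} Here $\Pi_{K\pm K^*}$ have degree at most one. By \eqref{Prod}, one of them has two roots, so it vanishes identically and $K^*=\pm K$. If $qQ\ne0$, this forces $t=1$ and $(\tilde Q,\tilde a)=\pm(Q,a)$, which is case (i). If $qQ=0$, then $a\neq0$ and \eqref{Scale} is case (ii).

Conversely, in cases (i) and (ii) the angular operators are the same and $\tilde w=\pm w$. Conjugation by $\sigma_1$ changes $w$ into $-w$ in \eqref{Sys}, so \eqref{Grey} is the same for both black holes. In case (iii), $w=0$ and $\gamma_l=\cosh^{-2}(A\nu_l)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Operators}]
By (D3), the positive sequences $(\gamma_l)$ and $(\tilde\gamma_l)$ agree up to a permutation. By \eqref{Exp}, $\gamma_{l+1}/\gamma_l\to e^{-2\pi A/A_0}<1$. Hence, for large $l$, $\gamma_l$ is the $l$-th largest term of its sequence, and likewise for $\tilde\gamma_l$. So $\gamma_l=\tilde\gamma_l$ for large $l$, and Theorem \ref{Main} applies.
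\end{proof}

\section{Finitely many measurements}\label{Sec7}

\begin{lemma}\label{Analytic}
The functions $\gamma_l$ and the bounded operator $\mathcal T(p)=T_k^L(\lambda)^*T_k^L(\lambda)$ are real analytic on $\cP$.
\end{lemma}

\begin{proof}
Fix $p_0\in\cP$, and let $\gamma(z,p)$ be the right side of \eqref{Grey}. Since $D_{2A}$ is a monodromy trace of \eqref{Fuchs} along a fixed loop, the numerator and the denominator are holomorphic for $z\in\C$ and complex $p$ near $p_0$. The denominator does not vanish for $p=p_0$ and real $z$. With (D1), this proves the claim for $\gamma_l=\gamma(\mu_l,p)$.

Lemma \ref{Floquet} holds uniformly for complex $p$ near $p_0$. Hence, for small $\e$ and such $p$, the even function $\gamma(\cdot,p)$ is holomorphic and uniformly $O(e^{-\e|z|})$ on
$$
\mathcal S=\{|\Im z|\le\e(1+|\Re z|)\}.
$$
The operator $(1+|\cA(p_0)|)(z-\cA(p_0))^{-1}$ is uniformly bounded on $\partial\mathcal S$, and $\cA(p)-\cA(p_0)$ is small relative to $1+|\cA(p_0)|$. So $(z-\cA(p))^{-1}$ is holomorphic in $p$ and uniformly bounded on $\partial\mathcal S$. Therefore
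$$
\frac1{2\pi i}\int_{\partial\mathcal S}\gamma(z,p)\,(z-\cA(p))^{-1}dz
$$
is holomorphic in $p$. For real $p$ it equals $\gamma(\cA(p),p)$, which multiplies both $(Y_l^1,\pm Y_l^2)$ by $\gamma_l$. By (D3), its upper left block is $\mathcal T(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nine}]
(i) Let $Z_0=\{(p,\tilde p)\in\cP^2:\ d(p,\tilde p)>0\}$, an open subset of $\R^8$. Suppose that $Z_{j-1}\subset Z_0$ is a countable union of connected analytic submanifolds of dimension at most $9-j$. Pick one point in each of them. At these points $\mathcal T(p)\ne\mathcal T(\tilde p)$, by Corollary \ref{Operators}. By Baire's theorem, for $\psi_j$ in a dense subset of $\ls$, the analytic function
$$
\big\langle(\mathcal T(p)-\mathcal T(\tilde p))\psi_j,\psi_j\big\rangle
$$
is nonzero at all the chosen points. Its zero set $Z_j$ in $Z_{j-1}$ is then a countable union of connected analytic submanifolds of dimension at most $8-j$. Thus $Z_9$ is empty.

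(ii) We may enlarge $\mathcal K$ to a finite union of closed balls in $\cP$. We repeat the argument, starting from $Z_0\cap\mathcal K^2$ and using the functions $\gamma_l-\tilde\gamma_l$. Each $Z_{j-1}$ is now a relatively compact semianalytic set, hence a \emph{finite} union of connected semianalytic submanifolds \cite[Section 2]{BM}. By Theorem \ref{Main}, all but finitely many $l\in\cL$ separate each of the finitely many chosen pairs, and we take for $l_j$ one that separates them all. Again $Z_9$ is empty.

So the continuous subanalytic function $\max_j|\gamma_{l_j}-\tilde\gamma_{l_j}|$ vanishes on the compact set $\mathcal K^2$ only where $d$ does. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM} states that, in this situation, it is bounded below by a positive multiple of a power of $d$.
\end{proof}

\appendix
\section{Summation of the formal periods}\label{App}

\begin{proof}[Proof of Lemma \ref{Calc}]
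It is enough that the three conditions of the definition hold for $|z|>CR$, since we may rescale $R$ and decrease $\e$.

(i) By Cauchy's inequalities, the coefficient of $z^{-n}$ in $f_R$ is at most $CR^n$. For $|z|\ge2R$ and $N\le\e R$, the function $f_R$ therefore differs from $\hat f^{[N-1]}$ by $O((R/|z|)^N)$. The choice $R=|z|^{1/2}$ gives the asymptotic expansion. If $\hat f=0$, the choice $R=|z|/2$, $N=\lfloor\e R\rfloor$ gives the exponential bound.

(ii) Linear combinations are clear. For the composition we use the approximants $f_R\circ h_R$ on $|z|>CR$. The first two conditions are immediate. The third follows from
$$
|f\circ h-f_R\circ h_R|\le|f-f_R|\circ h+|f_R\circ h-f_R\circ h_R|,
$$
because $f_R'$ is bounded on $|z|>2R$.

(iii) Let $g=cz+O(1/z)$ be a sum of $\hat g$. By Rouch\'e's theorem, $g$ has a holomorphic inverse $y/c+O(1/y)$ on a half-plane $cH_\omega$, and $g_R$ has a holomorphic inverse $y/c+O(1)$ on $|y|>CR$. The Laurent series of $g_R^{-1}$ agrees with $\hat g^{-1}$ to the same order. Since $g_R'=c+O(1/R)$ on $|z|>2R$, we have $g^{-1}-g_R^{-1}=O(e^{-\e R})$ on the common domain. Hence $g^{-1}\simeq\hat g^{-1}$ on $cH_\omega$. A sum of $\hat f$ maps a smaller half-plane $H_\omega$ into this set, and (ii) applies.
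\end{proof}

\begin{proof}[Proof of Lemma \ref{Floquet}]
(i) The bound follows from Gronwall's lemma in the variables $\phi_\pm$. Conjugation by $\sigma_3$ changes $z$ into $-z$, so $D_\omega$ is even.

(ii) We use an iteration on shrinking strips, as in \cite{Ne}. Assume that $|w|\le b$ on the strip of half-width $\delta$ around the line $\ell=X_0+\R\omega$. Define $\chi^{(0)}=0$ and
$$
\chi^{(n+1)}=\frac{w\big(1-(\chi^{(n)})^2\big)-\partial_X\chi^{(n)}}{2z}.
$$
Then $\chi^{(n)}$ is a polynomial in $1/z$ with periodic coefficients, equal to $\hat\chi$ up to order $z^{-n}$. The differences $d_n=\chi^{(n+1)}-\chi^{(n)}$ satisfy $d_0=w/2z$ and
$$
2z\,d_n=-w\,(\chi^{(n)}+\chi^{(n-1)})\,d_{n-1}-\partial_Xd_{n-1}.
$$
Let $N=\lfloor\delta R/2\rfloor$, and let $\|\cdot\|_n$ be the supremum on the strip of half-width $\delta(1-\frac n{N+1})$. For $R$ large and $|z|>R$, Cauchy's inequality gives, by induction on $n\le N$,
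$$
\|\chi^{(n)}\|_n\le\frac b{|z|}\le1,\qquad \|d_n\|_n\le\frac{2b+(N+1)/\delta}{2|z|}\,\|d_{n-1}\|_{n-1}\le\frac12\|d_{n-1}\|_{n-1}.
$$
So on $\ell$ the function $\chi^{(N)}$ solves \eqref{Ric} up to the error $-2z\,d_N=O(2^{-N})$.

For $z\in H_\omega$, the operator $\partial_X+2z$ on $\omega$-periodic functions on $\ell$ has the inverse
$$
f\mapsto\omega\int_0^\infty e^{-2\omega zt}f(X-t\omega)\,dt,
$$
whose norm for the supremum is at most $|\omega|/(2\Re\omega z)$. The map $\chi\mapsto(\partial_X+2z)^{-1}w(1-\chi^2)$ is thus a contraction of the unit ball, with constant at most $\frac12$. Its fixed point $\chi$ solves \eqref{Ric}, is holomorphic in $z$, and satisfies $\chi-\chi^{(N)}=O(2^{-N})$ for $|z|>R$. Hence
$$
\Phi_\omega=\omega z+\int_{X_0}^{X_0+\omega}w\chi\,dX
$$
is a sum of $\hP_\omega$, the approximants being obtained by replacing $\chi$ with $\chi^{(N)}$. The functions $\phi_+=\exp\int(z+w\chi)\,dX$ and $\phi_-=\chi\phi_+$ form a solution with Floquet multiplier $e^{\Phi_\omega}$. The transfer matrix has determinant one, so $D_\omega=2\cosh\Phi_\omega$.

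(iii) Now fix $N$, and put $\chi=\chi^{(N)}(X,z)$, $\chi^\dagger=\chi^{(N)}(X,-z)$. The periodic change of basis $\left(\begin{smallmatrix}1&\chi^\dagger\\ \chi&1\end{smallmatrix}\right)$ turns the matrix of the system for $\phi_\pm$ into
$$
\diag(z+w\chi,\,-z+w\chi^\dagger)+O(|z|^{-N}).
$$
When $\Re\omega z=0$, the propagator of the diagonal part is bounded over one period. The claim follows from Duhamel's formula and the fact that $\hP_\omega$ is odd.
\end{proof}

\end{document}
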